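\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum Ising Spin Glass on the Migdal-Kadanoff Lattice:\\
Order at Arbitrary Transverse Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the Gaussian Ising spin glass in a transverse field $\Gamma$ on the
three-dimensional Migdal-Kadanoff lattice, with no truncation of the quantum
problem. The ends of a cell of length $L$ may also be joined by a direct random
bond. We prove that such bonds, even if arbitrarily weak and decaying as
$\exp(-L^\alpha)$ with $\alpha<2$, give spin-glass order at low temperature for
every $\Gamma$, so that there is no quantum critical point. For exponential decay,
$\ln(1/T_c)$ is bounded above and below by multiples of $\Gamma^2$ at large field.
For strictly nearest-neighbour couplings we prove order in a weak field, the same
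upper bound on $T_c$, and the absence of conventional scaling with a dynamic
exponent $z<2$.
\end{abstract}
\maketitle

The competition between glassy order and tunnelling can be followed in the
laboratory by applying a transverse field to
LiHo$_{0.167}$Y$_{0.833}$F$_4$~\cite{Wu}. Boechat, dos Santos and
Continentino~\cite{BSC} modelled it by iterating the bond distribution of a
short-range Ising spin glass on the three-dimensional Migdal-Kadanoff (MK) cell.
With an approximate rule for the non-commuting terms, they found a line
$T_c\propto(\Gamma_c-\Gamma)^{1.23}$ ending at $\Gamma_c=1.58$, and a dynamic
exponent $z=1.40$. The cubic lattice has since been studied by Monte
Carlo~\cite{GBH} and block renormalisation~\cite{MN} methods. Rigorous results
include order in the Sherrington-Kirkpatrick model at weak field~\cite{LMRW}, and
its absence at strong field both in that model and on graphs with bounded degrees
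and couplings~\cite{MW}. On the MK lattice itself, order at $\Gamma=0$ was proved
by Collet and Eckmann~\cite{CE} for a very large number of branches, and recently
by Pei~\cite{Pei} for the four branches that correspond to $d=3$. We know of no
rigorous result on this lattice for $\Gamma>0$.

Here we obtain the quantum phase diagram with all errors controlled. The outcome
differs qualitatively from that of Ref.~\cite{BSC}: once the interactions have a
tail, however weak, of the kind specified below, the critical line never reaches
$T=0$. The reason is that the ends of a cell of length $L$ have of order $L^2$
neighbours, which suppress their tunnelling by a factor $\exp(-cL^2/\Gamma^2)$. A
similar effect of highly connected sites is known for the contact
process~\cite{contact}. The proofs for that process rely on monotonicity, which
frustration destroys, so different arguments are needed.

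The lattice is built recursively. A cell of generation $0$ is one bond between two
terminals. In a cell of generation $n+1$ the terminals are joined by four branches
and by one direct bond, as in the classical models of Ref.~\cite{HB}. Each branch
consists of two cells of generation $n$ in series; their common site is the middle
site of the branch and has \emph{level} $n+1$. A cell of generation $n$ has length
$2^n$ and fewer than $8^n$ interior sites. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{(uv)}J_{uv}\sigma^z_u\sigma^z_v-\Gamma\sum_u\sigma^x_u ,
\label{H}
\end{equation}
where $J_{uv}=w_ng_{uv}$ on a bond of generation $n$. The $g_{uv}$ are independent
standard Gaussians, $w_0=1$, and $0\le w_n\le1$. The nearest-neighbour model has
$w_n=0$ for $n\ge1$. A site of level $j$ has $D=2\cdot4^{j-1}$ nearest neighbours
and at most $4D/3$ bonds. If $j\ge2$, these neighbours have level $1$ and exactly
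two bonds each; we call them its \emph{leaves}.

To \emph{freeze} a spin is to replace its $\sigma^z$ by $\pm1$ and drop its field
term. We freeze the terminals of a cell of generation $N$ to $+1$, and let $q_N$ be
the average of $\langle\sigma^z_v\rangle^2$ over the interior sites and the
couplings. The system is \emph{ordered} if $\liminf q_N>0$ and \emph{paramagnetic}
if $q_N\to0$, and $T_c$ is the supremum of the ordered temperatures. Averages at
$T=0$ are limits as $T\downarrow0$ at fixed $N$. We put $\beta=1/T$ and
$\Lambda=\Gamma+2$.

The renormalised coupling is defined without approximation. When the terminals of a
cell of generation $n$ are frozen to $\sigma,\sigma'$, spin-flip symmetry gives its
free energy the form ${\rm const}-J_n\sigma\sigma'$. Reversing all couplings at one
terminal shows that $J_n$ is symmetrically distributed. For a system with free
energy $F$, let $F_v$ be the smaller of the two free energies obtained by freezing
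the spin $v$. Removing the field at $v$ raises $F$ by an amount between $0$ and
$\Gamma$, so
\begin{equation}
0\le F_v-F\le\bar\eta\equiv\Gamma+T\ln2 .
\label{crude}
\end{equation}
Minimising over a frozen middle spin combines two couplings in series into
$x\circ y={\rm sgn}(xy)\min(|x|,|y|)$. Hence
\begin{equation}
J_{n+1}=w_{n+1}g+\sum_{r=1}^4J_n^{(2r-1)}\circ J_n^{(2r)}+\epsilon_n ,
\label{RG}
\end{equation}
where $g$ and the eight copies of $J_n$ are independent. We have
$|\epsilon_n|\le2\eta$ whenever $F_v-F\le\eta$ holds for the middle site of each
branch and for all terminal values.

We follow the bond distribution through its concentration function,
$Q(X,\delta)=\sup_x{\rm Prob}(x\le X<x+\delta)$. If $X$ is symmetric and $S$ is the
sum of four terms $X\circ X'$ made of independent copies, then
\begin{equation}
Q(X,\delta)\le p\le\tfrac1{200}\quad\Longrightarrow\quad Q(S,\delta)\le0.97\,p .
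\label{contract}
\end{equation}
Pei~\cite{Pei} proved the corresponding contraction for densities, with the factor
$302/315$. The quantum error $\epsilon_n$ need not preserve a density bound, so we
prove (\ref{contract}) by the antichain method of Erd\H os~\cite{Erdos}.

Let $M=\lfloor1/2p\rfloor\ge100$. Using the quantile function, write $X=\psi(t)$
with $t$ uniform on $(-M,M)$ and $\psi$ odd and non-decreasing. Then
$\psi(t+1)\ge\psi(t)+\delta$ whenever $\psi$ is continuous at $t+1$; otherwise an
interval of length $\delta$ would have probability greater than $1/2M$. Moreover
$\psi(t)\circ\psi(t')=\psi(t\circ t')$, and $t\circ t'$ has density $(M-|y|)/M^2$,
which is that of a sum of two independent uniform variables on $(-M/2,M/2)$. Write
each of the eight uniform variables as $k_i+\theta_i-M/2$, with
$k_i\in\{0,\dots,M-1\}$ and $\theta_i\in[0,1)$. For almost all $\theta$, raising
any $k_i$ by one raises $S$ by at least $\delta$. The vectors $k$ with
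$S\in[x,x+\delta)$ therefore form an antichain. In a product of chains no antichain
is larger than the middle rank~\cite{BTK}, whose size here is
\[
\sum_{r=0}^3(-1)^r\binom8r\binom{(4-r)M+3}{7}
=\frac{151M^7+70M^5+49M^3+45M}{315}\le0.48M^7 .
\]
Thus $Q(S,\delta)\le0.48/M\le0.96p/(1-2p)$, which gives (\ref{contract}).

This yields a finite-size criterion for the spin-glass attractor. \emph{Suppose
that, for some $n_0$ and $\eta>0$,}
\begin{equation}
Q(J_{n_0},1000\eta)\le\tfrac1{200},\qquad
{\rm Prob}(|\epsilon_n|>2\eta)\le10^{-5}\,2^{n_0-n}\quad(n\ge n_0).
\label{crit}
\end{equation}
\emph{Then $|J_n|\to\infty$ in probability and the system is ordered.}

Indeed, adding an independent variable does not increase $Q$. By (\ref{RG}) and
(\ref{contract}), a bound $Q(J_n,\delta)\le p$ therefore becomes
$Q(J_{n+1},\delta-4\eta)\le0.98p$, provided that
${\rm Prob}(|\epsilon_n|>2\eta)\le p/100$. Start from $\delta\ge1000\eta$. After
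$110$ steps, $\delta$ has lost at most half its value and $p$ has been divided by
at least $8$. Since $Q(X,2\delta)\le4Q(X,\delta/2)$, we may then replace the
initial pair $(\delta,p)$ by $(2\delta,p/2)$. The running value of $p$ stays above
$0.98^{\,n-n_0}/200$, so the proviso always holds, and
\begin{equation}
Q(J_n,500\eta\,2^r)\le2^{-r}/200,\qquad r=\lfloor(n-n_0)/110\rfloor .
\label{growth}
\end{equation}

To pass to $q_N$ we use a chain of ancestors, as in Refs.~\cite{CE,Pei}. Let $u,v$
be the terminals of a cell of generation $n$ inside the lattice, at most one of
them already frozen. Let $F(t)$ be the free energy with an extra term
$-t\sigma_u^z\sigma_v^z$. Freezing both spins and using (\ref{crude}) shows that
$F(t)$ lies between $F_0-|K+t|-2\bar\eta$ and $F_0-|K+t|$. Here $F_0$ does not
depend on $t$, and $K=J_n+Y$ with $Y$ determined by the couplings outside the cell.
Concavity gives
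$K\langle\sigma_u^z\sigma_v^z\rangle\ge F(-K)-F(0)\ge|K|-2\bar\eta$. By
(\ref{growth}), the mean of $1-|\langle\sigma_u^z\sigma_v^z\rangle|$ is then
$O(2^{-n/110})$, uniformly in $N$.

A site of level $j$ is linked to a terminal of the lattice by cells of strictly
increasing generations $n\ge j-1$. For $\pm1$ variables,
$1-|\langle\prod\xi_i\rangle|\le\sum(1-|\langle\xi_i\rangle|)$. So for a large
fixed $j$, the mean of $|\langle\sigma^z_v\rangle|$ exceeds $1/2$ at all sites of
level $j$. These sites make up a fraction at least $7\cdot8^{-j}$ of the interior,
and the criterion is proved.

At large fields (\ref{crude}) is too crude, and we must show that quantum
fluctuations become irrelevant as the level grows. Consider a site $v$ with
$D\ge C\Lambda^2\ln\Lambda$, where $C$ is a large absolute constant. Let $U$ be the
set of its leaves $u$ with $|J_{uv}|\ge2$ whose other coupling satisfies
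$|J'_u|\le1$. Call $v$ \emph{regular} if $|U|\ge D/50$ and
$\sum_uJ_{uv}^2\le2D$, the sum being over all its bonds. Each leaf belongs to $U$
independently with probability above $0.031$. By Chernoff bounds, $v$ is irregular
with probability at most $2e^{-D/5000}$. For regular $v$, put
\[
a=\frac{D}{200\Lambda},\qquad R=1600\Lambda,\qquad\kappa=\frac1{2R},\qquad
h=\sum_{u:\,|J_{uv}|\le R}J_{uv}\sigma^z_u .
\]
The full exchange field $\tilde h$ at $v$ obeys $|\tilde h-h|\le2D/R=a/4$. We claim
that, whatever the remaining couplings and whether or not the terminals are frozen,
\begin{equation}
\big\langle{\bf1}(|h|\le a/2)\big\rangle\le4e^{-\kappa a}
\qquad\mbox{for }T\le T_a\equiv1/(400\Lambda).
\label{barrier}
\end{equation}
Note that $\kappa a=D/(640000\Lambda^2)$.

The proof is a thermal version of Agmon's method~\cite{Agmon}. It suffices to take
$T>0$. Let $\rho$ be the Gibbs state,
$f=\max(e^{-\kappa|h|}-e^{-\kappa a},0)$ and $P=\langle f^2\rangle$, and suppose
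that $P\ge e^{-2\kappa a}$. The state $\rho_f=f\rho f/P$ has the same spectrum as
$\rho^{1/2}f^2\rho^{1/2}/P\le\rho/P$. By operator monotonicity of the logarithm,
its entropy is at least $\beta(\langle f^2{\cal H}\rangle/P-F)+\ln P$. With
$f^u=\sigma^x_uf\sigma^x_u$, we also have
\begin{equation}
\langle f{\cal H}f\rangle-\langle f^2{\cal H}\rangle
=\frac\Gamma2\sum_u\langle(f-f^u)^2\sigma^x_u\rangle
\le\frac\Gamma2\sum_u\langle(f-f^u)^2\rangle .
\label{IMS}
\end{equation}
Since $|f-f^u|\le4\kappa|J_{uv}|(f+e^{-\kappa a})$, this is at most
$64\Gamma\kappa^2DP$. The free-energy functional
$\Phi(\rho')={\rm Tr}\,\rho'{\cal H}+T\,{\rm Tr}\,\rho'\ln\rho'$ thus satisfies
\[
\Phi(\rho_f)\le F+64\Gamma\kappa^2D+2T\kappa a\le F+a/100 .
\]

Now form two trial states $\rho_\pm$. Trace $v$ and $U$ out of $\rho_f$, put $v$ in
the state $\sigma^z_v=\pm1$, and put each $u\in U$ in the ground state of
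$-\Gamma\sigma^x_u\mp J_{uv}\sigma^z_u$. The entropy falls by at most
$(D+1)\ln2$, at a cost of at most $a$ in $\Phi$. Only the terms of ${\cal H}$ that
involve $v$ or $U$ change. In $\rho_f$, where $|h|<a$, their mean is at least
$-\Gamma-5a/4-\sum_U(\Gamma^2+J_u'^2)^{1/2}$. Averaged over $\rho_\pm$, their mean
is $-\sum_U(\Gamma^2+J_{uv}^2)^{1/2}$, because the couplings to all other spins
cancel between the two signs. The two sums differ by at least
$|U|/\Lambda\ge4a$. As $\Gamma\le a$, the average of $\Phi(\rho_\pm)$ is at most
$F+(0.01+1+1+1.25-4)a<F$, contradicting the Gibbs variational principle. Hence
$P<e^{-2\kappa a}$. Since $f\ge e^{-\kappa a/2}/2$ for $|h|\le a/2$,
Eq.~(\ref{barrier}) follows.

We next use the imaginary-time representation. The partition function $Z$ is a sum
over periodic trajectories $s_u(t)=\pm1$, with weight
$\exp\sum J_{uv}\int_0^\beta s_us_v\,dt$ and a factor $\Gamma\,dt$ for each flip.
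We write ${\rm Pr}$ for the resulting probability and $\bar s_v$ for the time
average of $s_v$. Let $c_0=10^{-7}$ and $T_b=e^{-c_0D/\Lambda^2}$, and take
$T_b\le T\le T_a$.

Let $E$ be the event that $|h(t)|>a/2$ at all times. The mean number of flips of
$u$ that land in $|h|\le a/2$ is
$\beta\Gamma\langle{\bf1}(|h|\le a/2)\sigma^x_u\rangle$. By (\ref{barrier}) and the
Schwarz inequality,
\[
{\rm Pr}(E^c)\le(1+2\beta\Gamma D)\,2e^{-\kappa a/2}\le2e^{-5c_0D/\Lambda^2}.
\]
The jumps of $h$ are at most $2R<a$. On $E$, therefore, $h$ has a constant sign
$\tau$, and $\tau\tilde h\ge a/4$.

Fix all trajectories other than $s_v$, within $E$. A trajectory $s_v$ that spends a
time $\theta$ at $-\tau$ has weight at most $e^{-a\theta/2}$ relative to
$s_v\equiv\tau$, apart from its flip factors. These relative weights sum to at most
\[
{\rm Tr}\,e^{\beta[\Gamma\sigma^x-a(1-\sigma^z)/4]}\le2e^{2\beta\Gamma^2/a}.
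\]
Those with $\theta>\beta/8$ sum to at most
$2e^{\beta\Gamma-\beta a/16}\le2e^{-D/16}$. This last bound gives
\begin{equation}
{\rm Pr}(|\bar s_v|<3/4)\le e^{-c_0D/\Lambda^2}\qquad(T_b\le T\le T_a).
\label{static}
\end{equation}
The first bound, with ${\rm Pr}(E)\ge1/2$, gives
$Z\le8e^{2\beta\Gamma^2/a}e^{-\beta F_v}$, so that
$F_v-F\le3T+400\Lambda^3/D$. A branch with middle site $v$ has at most $D^2$ spins.
Lowering $T$ below $T_b$ therefore raises $F_v-F$ by at most $D^2T_b$, and
$(D^2+3)T_b\le1/D$. Thus for $2\cdot4^n\ge C\Lambda^2\ln\Lambda$ and every
$0\le T\le T_a$,
\begin{equation}
|\epsilon_n|\le2\,(3T+201\Lambda^34^{-n})
\quad\mbox{except with probability }8e^{-4^n/2500}.
\label{error}
\end{equation}

We can now state our results for the phase diagram.

(A) \emph{There is an absolute constant $C_0$ with the following property. Let
$\Gamma\ge0$, and suppose that for some $k\ge1$, with $L=2^k$ and $w_k>0$,}
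\begin{equation}
L^2\ge C_0\Lambda^2\ln(L/w_k).
\label{cond}
\end{equation}
\emph{Then the system is ordered for all $0\le T\le w_k^5L^{-7}$. In particular,
$T_c(\Gamma)>0$ for every $\Gamma$ if $\liminf_k4^{-k}\ln(1/w_k)=0$.}

(B) \emph{If $w_n\le e^{-2^n/\xi}$ for all $n\ge1$, there is a $c_\xi>0$ such that,
for all large $\Gamma$, the system is paramagnetic at every
$T\ge e^{-c_\xi\Gamma^2}$.}

(C) \emph{For any $w_n$, including the nearest-neighbour model, the system is
ordered when $\Gamma+T\ln2\le10^{-5}$.}

For $w_n=e^{-2^n/\xi}$, condition (\ref{cond}) holds once
$L\ge C_0\Lambda^2(1+1/\xi)$. Taking the least such $L$, and using (B), we find at
large field
\begin{equation}
e^{-C_\xi\Gamma^2}\le T_c(\Gamma)\le e^{-c_\xi\Gamma^2}.
\label{main}
\end{equation}

Statement (C) follows from (\ref{crude}) and (\ref{crit}) with $n_0=0$ and
$\eta=10^{-5}$, because $Q(g,0.01)<0.004$. We have not optimised the constant.

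For (A), we show that the direct bonds along a single path spread $J_n$ over a
width of order $2^{-n}$, which eventually exceeds the error $4^{-n}$ in
(\ref{error}). The argument adapts the isolation lemma of Ref.~\cite{MVV}. Write
$w=w_k$ and $T_0=w^5L^{-7}$. Choose $n$ so that $\ell=2^{n-k}$ satisfies
$\Lambda/w\le\ell<2\Lambda/w$. In a cell of generation $n$, fix $\ell$ cells of
generation $k$ that join the terminals in series. Let $v_0,\dots,v_\ell$ be their
ends, and $wg_1,\dots,wg_\ell$ their direct couplings.

Each inner $v_i$ has $D\ge2L^2$. By (\ref{cond}), $L/\Lambda$ is as large as we
please, while $\ell\le L/w\le e^{L^2/C_0\Lambda^2}$ and $T_0\ge(w/L)^7$. For large
$C_0$, Eq.~(\ref{static}) therefore applies at $T_0$ to each regular $v_i$, and
$\ell e^{-2c_0L^2/\Lambda^2}\le10^{-3}$. With probability at least $1-10^{-3}$, all
inner $v_i$ are regular. In that case the trajectories with
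$|\bar s_{v_i}|\ge3/4$ for all $i$ carry at least half of $Z$, for either choice of
terminal values.

For signs $\tau=(\tau_0,\dots,\tau_\ell)$, let $F_\tau$ be the free energy at $T_0$
restricted to $\tau_i\bar s_{v_i}\ge3/4$ for all $i$, with the terminals frozen to
$\tau_0=+1$ and $\tau_\ell$. Let $E_\pm$ be the minimum of $F_\tau$ with
$\tau_\ell=\pm1$, and put $J^*=(E_--E_+)/2$. These quantities are defined for all
couplings. When the $v_i$ are regular, the true free energies lie in
$[E_\pm-\ell T_0\ln2,E_\pm]$. Lowering the temperature raises each of them by at
most $8^nT_0$. Hence, with $\delta=w/(1000\ell)$,
\begin{equation}
|J_n-J^*|\le8^nT_0\le8\Lambda^3w^2/L^4\le\delta/2\qquad(0\le T\le T_0).
\label{Jstar}
\end{equation}

Put $\xi_i=\tau_{i-1}\tau_i$. In the sector $\tau$, the time average of
$\xi_is_{v_{i-1}}s_{v_i}$ is at least $1/2$, so
\[
\xi_i\,\partial F_\tau/\partial g_i\le-w/2 .
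\]
Let $E_\pm^{i,s}$ be the minimum further restricted to $\xi_i=s$. The sectors that
realise $E_+$ and $E_-$ have opposite values of $\prod\xi_i$, so they differ in
some $\xi_i$. Consequently $J^*$ equals one of the $2\ell$ quantities
$(E_-^{i,-s}-E_+^{i,s})/2$. Each of these is monotone in $g_i$, with slope at least
$w/2$ in modulus, whatever the other couplings. It therefore falls in a given
interval of length $2\delta$ with probability at most $2\delta/w$. Together with
(\ref{Jstar}), this gives
\[
Q(J_n,\delta)\le4\ell\delta/w+10^{-3}=\tfrac1{200}.
\]
Finally, take $\eta=\delta/1000=10^{-6}w/\ell$. For large $C_0$ we have
$3T_0\le\eta/2$ and $201\Lambda^34^{-n}\le201\Lambda^2w/(\ell L^2)\le\eta/2$.
By (\ref{error}), both conditions (\ref{crit}) hold with $n_0=n$, and (A) is
proved.

For (B) we compare with continuum percolation~\cite{AKN}. Decorate the trajectories
with \emph{bridges}, placed on each bond at rate $2|J_{uv}|$ while it is satisfied.
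Place \emph{cuts} on each site at its flips and at further Poisson times of rate
$\Gamma$. Given the bridges and cuts, all compatible trajectories have equal
weight, so any cluster that avoids the terminals can be reversed. The bridges are
contained in Poisson processes of rate $2|J_{uv}|$, and the cuts contain
independent ones of rate $\Gamma$. Hence $|\langle\sigma^z_v\rangle|$ is at most
the probability that $(v,0)$ is connected to a terminal in the independent model.
In that model paths follow bridges and time lines but cannot pass cuts. Decreasing
events are positively correlated (Harris), and disjoint connections have at most
the product of their probabilities (van den Berg-Kesten, BK)~\cite{BG}.

We use a multiscale induction in the spirit of Ref.~\cite{Klein}. Rescale time so
that cuts have rate $1$ and bridges have rate $\lambda_{uv}=2|J_{uv}|/\Gamma$, on a
circle of length $\beta\Gamma$; $|t|$ denotes distance on the circle. Put
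$\varepsilon=\Gamma^{-1/2}$ and $\mu=1/2\xi$. Choose $b=b(\xi)$ with
$w_j\le\frac b2e^{-\mu2^j-12j}$ for all $j\ge0$. For a constant $A=A(\xi)\ge\mu$ to
be fixed, let $K$ be the largest integer with $2^K\le\mu\Gamma^2/12A$, and define
\[
t_j=\exp(12j+A4^j/\Gamma^2),\qquad
x_j=\varepsilon b\exp(-\mu2^j-12j+2A4^j/\Gamma^2).
\]
For $j\le K$ these satisfy
\begin{equation}
\varepsilon w_j\le x_j/2,\qquad x_jt_{j+1}\le\varepsilon be^{12},\qquad
x_j^2t_{j+1}=\varepsilon be^{24}x_{j+1}.
\label{xt}
\end{equation}
A cell of generation $K$ has $O(\Gamma^6)$ bonds. With probability tending to one
as $\Gamma\to\infty$, all of them have $|g|\le\sqrt\Gamma/2$, and
$\sum_ug_{uv}^2\le4^j+\Gamma$ at each interior site $v$ of level $j$. Fix such
couplings, so that $\lambda\le\varepsilon w_j$ on bonds of generation $j$.

For a subcell with terminals $u,v$, let
$X'(t)=\sum_{y,y'}\lambda_{uy}G_{yy'}(t)\lambda_{y'v}$. Here $y,y'$ are interior
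sites, and $G_{yy'}(t)$ is the probability that $(y,0)$ and $(y',t)$ are connected
in the interior. Let $X=\lambda_{uv}\delta(t)+X'$. The norm
$\|X\|_j=\int e^{|t|/2t_j}X\,dt$ is submultiplicative under convolution and
decreases with $j$. We prove two assertions for subcells of generation $j\le K$.

(i) An arc of length $t_j$, if no longer than half the circle, is crossed by a path
in the interior with probability at most $1/e$.

(ii) $\|X'\|_j\le88\varepsilon be^{24}x_j$. For large $\Gamma$ this implies
$\|X\|_j\le x_j$.

Both are trivial for $j=0$. Disjoint arcs are independent, so (i) gives
$G_{yy}(t)\le2e^{1-|t|/t_j}$ and hence $\|G_{yy}\|_j\le22t_j$. Split a path through
a branch at its first and last visits to the middle site. By the BK inequality,
(ii) at generation $j$ and (i) at $j+1$ give
$\|X'\|_{j+1}\le4x_j^2\cdot22t_{j+1}$. By (\ref{xt}), this is (ii) at $j+1$.

It remains to prove (i) at $j+1$. Let $v$ be a middle site, of level $j+1$.
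Consider excursions that leave the time line of $v$ before a given time $s$ and
return after $s$, staying inside the branch and inside an arc no longer than half
the circle. The highest-level site $y$ of such an excursion, of level $i\le j$, is
the middle site of a smaller branch that contains the excursion and has $v$ as a
terminal. Let $X$ refer to the cell between $v$ and $y$. By BK, the probability of
an excursion with this $y$ is at most
\[
\pi_y=\int|t|\,(X*G_{yy}*X)\,dt\le44t_i^2\big(\lambda_{vy}+\|X'\|_{i-1}\big)^2
\le C'(1+g_{vy}^2)/\Gamma^2 .
\]
The last step uses (ii) and (\ref{xt}), and $C'$ depends only on $b$. Thus
$\pi_y\le1/2$ for large $\Gamma$, and
$\sum_y\pi_y\le B\equiv C'(8\cdot4^j+\Gamma)/\Gamma^2$. By the Harris inequality,
there is no such excursion with probability at least $e^{-2B}$.

Now take three consecutive arcs of lengths $t_j$, $1$ and $t_j$. Require that none
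of the eight subcells has a crossing of either outer arc. Require also that each of
the four middle sites has a cut in the central arc, and that no excursion spans its
first such cut. Then the union of the three arcs is not crossed, since a crossing
path would have to visit a middle site both before and after its cut. Conditioning
on the cuts of the middle sites and applying Harris again, we see that these
requirements are met with probability at least $p=(1-1/e)^{20}e^{-8B}$. With
$A\ge22C'$ and $\Gamma$ large,
\[
t_{j+1}/t_j=\exp(12+3A4^j/\Gamma^2)\ge6/p .
\]
An arc of length $t_{j+1}$ therefore contains at least $1/p$ disjoint such triples,
and (i) follows.

Let $p_n$ be the probability, averaged over the couplings, that the terminal lines
of a cell of generation $n$ are connected within it. We have shown that
$p_K\le\beta\Gamma x_K+o(1)$. Take $\beta\le e^{c_\xi\Gamma^2}$ with
$c_\xi=\mu^2/100A$. Since $x_K\le\varepsilon be^{-\mu2^K/2}$ and
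$2^K\ge\mu\Gamma^2/24A$, for large $\Gamma$ we obtain $p_K\le1/10$, and also
$2\beta w_n\le1/20$ for $n>K$. The recursion $p_{n+1}\le4p_n^2+2\beta w_{n+1}$ then
keeps $p_n\le1/10$ and forces $p_n\to0$.

Finally, fix $n$ and $r$. All but a fraction $8^{-n}+2^{1-r}$ of the sites lie
inside a cell of generation $n$ that does not touch the terminals of its ancestor
of generation $n+r$. A path from such a site to the boundary connects the terminals
of one of at most $2\cdot8^r$ cells of generation at least $n$ within that
ancestor. Hence
\[
\limsup_Nq_N\le8^{-n}+2^{1-r}+2\cdot8^r\sup_{i\ge n}p_i .
\]
Letting $n\to\infty$ and then $r\to\infty$ proves (B).

Our estimates also restrict the scaling behaviour at $T=0$. Two consequences hold
at every $\Gamma>0$, with or without direct bonds:

(1) Reference~\cite{BSC} defines $z$ by the shrinking of the bond distribution,
$J_n\sim2^{-zn}$. If $2^{zn}J_n$ converges in law to a distribution without atoms,
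with $z>0$, then necessarily $z\ge2$. Otherwise, with $\eta=201\Lambda^34^{-n}$, we
would have $Q(J_n,1000\eta)\to0$. Equations (\ref{error}) and (\ref{crit}) would
then give $|J_n|\to\infty$, a contradiction. The exact recursion thus has no fixed
point of this kind with $z=1.40$.

(2) The gap of a cell of length $L$ with unfrozen terminals is smaller than any
power of $L$. Take a regular middle site, for which $D=L^2/2$. The ground state is
unique and even under spin reversal, so multiplying it by ${\rm sgn}\,h$ gives an
orthogonal trial state. Flipping one spin changes ${\rm sgn}\,h$ only if
$|h|\le2R\le a/2$. Equations (\ref{IMS}) and (\ref{barrier}) then bound the gap by
$22\Gamma De^{-\kappa a}$. For large $L$ this is at most $e^{-c_0L^2/\Lambda^2}$,
with probability tending to one.

In conclusion, we have proved that the quantum spin glass on the three-dimensional
MK lattice has an ordered phase at positive temperature and field. With
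exponentially decaying couplings this phase extends to all fields, and the power
law of Ref.~\cite{BSC} is replaced by Eq.~(\ref{main}). For strictly
nearest-neighbour couplings we have not proved order beyond the weak-field region
(C). However, (A) shows that at any field the ground state is ordered after a
finite-range perturbation, consisting of bonds of one large length $L$ and of
strength only $\exp(-cL^2/\Lambda^2)$. The mechanism requires unbounded
coordination numbers, so it does not carry over to the cubic lattice. It shows
instead that the MK lattice, which makes the classical recursion exact, does not
supply the conventional quantum critical point obtained from the truncated quantum
recursion. Whether the direct bonds can be dispensed with in (A) remains open.

\end{document}
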